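\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amssymb,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\HH}{\mathsf H}
\newcommand{\one}{\mathbf 1}
\newcommand{\ee}{\mathrm e}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\calU}{\mathcal U}
\newcommand{\calF}{\mathcal F}
\newcommand{\qbinom}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}_q}
\newcommand{\heading}[1]{\par\medskip\noindent\textbf{#1}\ }
\newcommand{\step}[1]{\par\smallskip\noindent$\bullet$ \textbf{#1}\ }

\title[Codegree conditions for matching statistics]{Codegree conditions for matching statistics\\ in regular hypergraphs}
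\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lee recently proved that the matching partition function of an $n$-vertex $d$-regular $k$-uniform hypergraph satisfies
\[
\log Z_H(\lambda)=\frac nk\bigl(\log(\lambda d)-k+1\bigr)+(1+o(1))n(\lambda d)^{-1/k},
\]
under hypotheses on its codegrees, its intersection patterns and its order. We prove the formula under a weaker codegree hypothesis alone. For every $k\ge3$, the bound imposed on our codegree parameter is best possible up to one logarithmic factor. The consequences include the following.
\begin{enumerate}[(i)]
\item \emph{Pair codegrees.} The formula holds for pair codegree at most $d^\gamma$ whenever $\gamma<\lceil k/2\rceil/k$. The previous range was $\gamma<1/k$. For $k=3$, the new exponent $2/3$ is optimal.
\item \emph{Designs.} The formula holds for matchings in Steiner systems, for partial Steiner systems and for partial subspace designs, with all fixed parameters.
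\end{enumerate}
The proof uses a greedy process that remains exactly regular, an entropy estimate for random two-colourings of a matching, and a coupling of sparse matchings with a random vertex partition.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $k\ge3$ is fixed and $H$ is a simple $d$-regular $k$-uniform hypergraph on a set $V$ of $n$ vertices, with $d\ge1$. Its matching partition function at activity $\lambda>0$ is
\[
Z_H(\lambda)=\sum_M\lambda^{|M|},
\]
where $M$ runs over all matchings of $H$. The Gibbs measure chooses $M$ with probability proportional to $\lambda^{|M|}$, and $\calU_\lambda(H)$ denotes the set of vertices that $M$ misses. Let $\Delta_j$ be the largest number of edges through $j$ distinct vertices.

Lee~\cite{Lee} proved that
\begin{equation}\label{eq:formula}
\log Z_H(\lambda)=\frac nk\bigl(\log(\lambda d)-k+1\bigr)+(1+o(1))n(\lambda d)^{-1/k}
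\end{equation}
for a class of hypergraphs that includes those with $d\ge n^\varepsilon$ and $\Delta_2\le d^\gamma$, where $\gamma<1/k$. He asked how far this pair-codegree range extends. We at least double the exponent for every $k$, and we find the correct exponent for $k=3$.

\begin{theorem}[A pair-codegree condition]\label{thm:pair}
Suppose that $d\to\infty$ and
\[
\Delta_2=o\left(\frac{d^{\lceil k/2\rceil/k}}{(\log d)^{2\lfloor k/2\rfloor}}\right).
\]
Then \eqref{eq:formula} holds, uniformly for $\lambda$ in compact subsets of $(0,\infty)$.
\end{theorem}

Thus $\Delta_2\le d^{1/2-\varepsilon}$ suffices in every uniformity. For $k=3$, the condition reads $\Delta_2=o(d^{2/3}/\log^2d)$, and Proposition~\ref{prop:sharp} shows that \eqref{eq:formula} can fail when $\Delta_2=\Theta(d^{2/3}/\log d)$. For $k\ge4$ we do not determine the optimal exponent; see Section~\ref{sec:concluding}.

\heading{Earlier counting results.}
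Asratian and Kuzjurin~\cite{AK} obtained $\log Z_H(1)\sim(n/k)\log d$ for hypergraphs with small codegrees. Bennett and Frieze~\cite{BF} found the first term of \eqref{eq:formula} at $\lambda=1$, with error $o(n)$, when $\Delta_2/d=o(\log^{-10}n)$. Extending Luria's entropy argument~\cite{Luria}, Tang and Zhao~\cite[Theorem~4.1]{TZ} bounded the number of matchings of each size from above, with logarithmic error $O(n(\Delta_2/d)^{1/(k-1)})$.

Lee's general theorem~\cite[Theorem~1.6]{Lee} is the closest earlier result. It gives \eqref{eq:formula} when $d\ge n^\varepsilon$,
\begin{equation}\label{eq:Lee}
\sqrt{\Delta_2/d}+\max_{3\le j\le k}(\Delta_j/d)^{1/(j-1)}=O(d^{-1/k}n^{-\varepsilon}),
\end{equation}
and the following condition on intersection patterns holds. For every matching $P$ and every $2\le i<k$, at most $O(|P|d^{i/k}n^{-\varepsilon})$ edges lie inside $V(P)$ and meet exactly $i$ edges of $P$.

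\heading{Vacancy.}
The second term of \eqref{eq:formula} governs the size of $\calU_\lambda(H)$. Kahn conjectured that a uniform matching of a regular linear hypergraph misses each vertex with probability $(1+o(1))d^{-1/k}$. This is true for graphs~\cite{KK} and false for $k\ge3$~\cite{LeeLinear}. Lee~\cite{Lee} showed that \eqref{eq:formula} implies the conjectured value on average over the vertices. For linear hypergraphs of unrestricted order, Gupta~\cite{Gupta} bounded this average by $O(\log\log d/\log d)$.

\subsection{The general counting criterion}

Put $m=\lfloor k/2\rfloor$ and $\delta_j=\Delta_j/d$, and define
\[
\kappa_r=\max_{2\le j\le r}\delta_j^{1/(j-1)},\qquad
\rho=\rho(H)=\min\Bigl\{\kappa_k,\ \max\bigl\{\kappa_{m+1},\sqrt{\delta_2}\bigr\}\Bigr\}.
\]
For $z>0$, let $a=a(z)\in(0,1)$ solve $a+za^k=1$, and set
\[
\Phi(z)=\log\frac1a-\frac{k-1}k(1-a).
\]

\begin{theorem}[Weighted counting]\label{thm:main}
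There is a constant $C=C(k)$ such that, for every $H$ and every $\lambda\ge1/d$,
\[
-C\rho\log^2\frac{3\lambda d}{\rho}\ \le\ \frac1n\log Z_H(\lambda)-\Phi(\lambda d)\ \le\ C\kappa_{m+1}\log\frac3{\kappa_{m+1}}.
\]
\end{theorem}

\begin{theorem}[Matching statistics]\label{thm:stats}
Suppose that $d\to\infty$ and
\begin{equation}\label{eq:criterion}
\rho(H)=o\bigl(d^{-1/k}/\log^2d\bigr).
\end{equation}
Put $\mu=n(\lambda d)^{-1/k}$. Uniformly for $\lambda$ in compact subsets of $(0,\infty)$, formula \eqref{eq:formula} holds, and so do the following statements.
\begin{enumerate}[(a)]
\item $|\calU_\lambda(H)|/\mu\to1$ in $L^2$.
\item For fixed $x>1$, we have $\log\Prob(|\calU_\lambda(H)|\ge x\mu)=-(x\log x-x+1+o(1))\mu$. For fixed $0<x<1$, the same estimate holds for the event $|\calU_\lambda(H)|\le x\mu$.
\end{enumerate}
\end{theorem}

Since $\rho\le\kappa_k$ and $\Delta_k=1$, condition \eqref{eq:criterion} holds whenever
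\[
\Delta_j=o\bigl(d^{1-(j-1)/k}(\log d)^{-2(j-1)}\bigr)\qquad(2\le j<k).
\]
In particular, it follows from \eqref{eq:Lee} alone, because $d\le n^{k-1}$. The second expression in the definition of $\rho$ gives another sufficient condition, in which $\Delta_j$ does not appear for $j>m+1$.

The upper bound in Theorem~\ref{thm:main} has the right order, and \eqref{eq:criterion} is within one logarithm of being best possible.

\begin{proposition}[Sharpness]\label{prop:sharp}
For every $k\ge3$ there are hypergraphs $H$ with $d\to\infty$ and $\rho=\kappa_k=\delta_2=\Theta(d^{-1/k}/\log d)$ such that
\[
\log Z_H(1)\ge\frac nk(\log d-k+1)+2nd^{-1/k}.
\]
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:pair}]
The hypothesis says that $\delta_2^{1/m}=o(d^{-1/k}/\log^2d)$. If $k\ge4$, then $m\ge2$, and $\delta_j\le\delta_2$ gives $\rho\le\delta_2^{1/m}$. If $k=3$, then $m=1$ and $\rho\le\kappa_3=\max\{\delta_2,d^{-1/2}\}$. In both cases Theorem~\ref{thm:stats} applies.
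\end{proof}

\subsection{Proof overview}

Section~\ref{sec:greedy} proves the lower bound in terms of $\kappa_k$. The square root in \eqref{eq:Lee} is the size of the degree fluctuations in a greedy process. Lee pays for these fluctuations by adding vertices, following regularization arguments in~\cite{KKMO,GK}. We cancel them by reweighting the surviving edges after each step, at a cost that is quadratic in their size. The reweighting is an orthogonal projection, in the spirit of the constrained random walks of Lovett and Meka~\cite{LM}.

For the upper bound, Section~\ref{sec:colour} uses random-order exposure~\cite{Rad,Luria}, but stops halfway. We colour the edges of the matching randomly with two colours and expose each colour class from the beginning. Intersection patterns matter only late in an exposure, so they play no role here. In return, we must show that the induced vertex colouring has nearly full entropy. Its law is unchanged when we flip the matching edge $B$ through a vertex $v$. We split $B\setminus\{v\}$ into two halves and hide each half in independent noise, which shows that the noisy colouring is nearly invariant under flipping $v$ alone. The idea of splitting into halves comes from lower bounds for locally decodable codes~\cite{KdW,AGKM}.

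Section~\ref{sec:refined} obtains the second lower bound from the same entropy estimate. At small activity, the set covered by a Gibbs matching is close in transport distance to a binomial random set. We show this by Stein's method for Glauber dynamics; compare~\cite{BN,RR}. We then partition $V$ randomly into boundedly many parts and nearly cover each part, apart from the intended vacancies, with such a matching.

\section{Applications}\label{sec:applications}

The next two results remove the parameter restrictions in Lee's applications to designs. These cases were left open in~\cite[Section~9]{Lee}.

\heading{Matchings in Steiner systems.}
In a Steiner system $S(n,k,t)$, each $t$-set of points lies in exactly one of the $k$-sets of the system. Lee~\cite[Corollary~2.4]{Lee} treated the case in which $t<k/2+1$ and $\gcd(k,t-1)=1$. This excludes, for example, Steiner quadruple systems.

\begin{corollary}\label{cor:steiner}
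Fix $2\le t<k$. Every Steiner system $H=S(n,k,t)$, with degree $d=\binom{n-1}{t-1}/\binom{k-1}{t-1}$, satisfies
\[
\log Z_H(1)=\frac nk(\log d-k+1)+nd^{-1/k}+O\bigl(nd^{-1/(k-1)}\log^2d\bigr)
\]
as $n\to\infty$, and the conclusions of Theorem~\ref{thm:stats} hold.
\end{corollary}

\heading{Partial designs.}
A partial Steiner system is a family of $(t+s)$-subsets of $[n]$ covering each $t$-set at most once. A partial subspace design is a family of $(t+s)$-dimensional subspaces of $\mathbb F_q^n$ covering each $t$-dimensional subspace at most once. In the two cases, respectively, let
\[
(N,K,D)=\left(\binom nt,\binom{t+s}t,\binom{n-t}s\right)
\quad\text{or}\quad
\left(\qbinom nt,\qbinom{t+s}t,\qbinom{n-t}s\right).
\]
The earlier results~\cite[Theorems~2.5 and~2.7]{Lee} require $s\le3$.

\begin{corollary}\label{cor:designs}
Fix $s\ge1$. For sets, fix $t\ge2$; for subspaces, fix $t\ge1$ and a prime power $q$. As $n\to\infty$, the logarithm of the number of partial designs is
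\[
\frac NK(\log D-K+1)+ND^{-1/K}+O\bigl(ND^{-1/(K-1)}\log^2D\bigr).
\]
For a uniformly random partial design, the number of uncovered $t$-sets or $t$-spaces, divided by $ND^{-1/K}$, tends to one in $L^2$.
\end{corollary}

\section{Preliminaries}

Constants denoted by $C$, and implicit constants, depend only on $k$ unless we say otherwise. We write $\HH$ for entropy, $h$ for binary entropy and $\mathsf D(\cdot\|\cdot)$ for relative entropy, all with natural logarithms. Regularity gives
\begin{equation}\label{eq:trivial}
\max\{1/d,1/n\}\le\delta_2\le\kappa_{m+1}\le\rho\le\kappa_k\le1.
\end{equation}
From $z=(1-a)/a^k$ we obtain $\Phi(0+)=0$ and $z\Phi'(z)=(1-a)/k$. As $z\to\infty$, the same relation gives
\begin{equation}\label{eq:expansion}
\Phi(z)=\frac{\log z-k+1}k+z^{-1/k}+O(z^{-2/k}).
\end{equation}

\heading{The Gibbs variational inequality.}
If $Y$ takes values in a finite set carrying positive weights $f$, then Jensen's inequality gives
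\begin{equation}\label{eq:gibbs}
\HH(Y)+\E\log f(Y)\le\log\sum_yf(y),
\end{equation}
with equality when the law of $Y$ is proportional to $f$.

\heading{Blocks and removal processes.}
A \emph{block} is a nonempty set of at most $k$ vertices. A \emph{weighting} $w$ gives each block $B$ a weight $w_B\ge0$, and we write $w[S]=\sum_{B\supseteq S}w_B$. We abbreviate $S\cup\{v\}$ to $S+v$. A \emph{fractional partition} of $U$ is a weighting supported on subsets of $U$ with $w[v]=1$ for all $v\in U$.

A \emph{removal process} on $[0,T]$ starts with $U_0=V$ and deletes each block $B\subseteq U_t$ at a bounded rate $w_B(t)$ determined by the past. Its trajectory is a family of disjoint blocks $B$, each marked with a time $t_B$. With respect to counting measure on families and Lebesgue measure on times, the trajectory has density
\begin{equation}\label{eq:density}
\prod_{B\text{ deleted}}w_B(t_B-)\ \exp\Bigl(-\int_0^T\sum_{B\subseteq U_t}w_B(t)\dd t\Bigr).
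\end{equation}

\heading{Hiding a set in noise.}
Let $\oplus$ denote addition in $\mathbb F_2^V$. Suppose that the coordinates of $\xi\in\{0,1\}^V$ pass through independent binary channels, all of whose transition probabilities are at least $\eta$. For $S\subseteq V$, let $R_S$ be the likelihood ratio of the input $\xi\oplus\one_S$ to the input $\xi$, evaluated at the output. Thus $\E R_S=1$.

\begin{lemma}\label{lem:noise}
Let $w$ be a weighting supported on blocks containing $v$. For each such block choose $S_B\subseteq B\setminus\{v\}$ with $|S_B|\le m$. Then
\[
\Var\Bigl[\sum_Bw_BR_{S_B}\Bigr]\le2^m\,w[v]\max_{v\notin I,\ 1\le|I|\le m}w[I+v]\,\eta^{-|I|}.
\]
\end{lemma}

\begin{proof}
We have $R_S=\prod_{u\in S}R_{\{u\}}$. The factors are independent, have mean one and lie in $[0,1/\eta]$. Hence the covariance of $R_S$ and $R_{S'}$ vanishes if $S\cap S'=\varnothing$, and is at most $\eta^{-|S\cap S'|}$ otherwise. Fix $B$ and group the blocks $B'$ by $I=S_B\cap S_{B'}$. There are at most $2^m$ groups, and the group of $I$ has weight at most $w[I+v]$.
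\end{proof}

For each $v$ and each block $B\ni v$, we fix a partition $B\setminus\{v\}=S_B\sqcup S_B'$ into two sets of size at most $m$. This is possible because $k-1\le2m$.

\section{Random greedy counting with exact regularity}\label{sec:greedy}

This section proves the first of our two lower bounds.

\begin{proposition}\label{prop:greedy}
For $\lambda d\ge1$, we have $\log Z_H(\lambda)\ge n\Phi(\lambda d)-Cn\kappa_k\log^2(3\lambda d/\kappa_k)$.
\end{proposition}

\subsection{Updating a fractional partition}

Let $\Theta(w)=1+\sum_{u\ne v}w[\{u,v\}]^2$, where the sum is over ordered pairs.

\begin{lemma}[Regular update]\label{lem:update}
Let $w$ be a fractional partition of $U\ne\varnothing$. For each block $F$ with $w_F>0$ there is a fractional partition $w^F$ of $U\setminus F$, supported on singletons and on the support of $w$, such that the following hold. In both statements, $B$ ranges over the nonsingleton blocks with $w_B>0$.
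\begin{enumerate}[(i)]
\item $\sum_Fw_F(w^F_B-w_B)=-w_B-\ell_B$, where $\ell_B\ge0$ and $\sum_B\ell_B\le C\Theta(w)$.
\item $\sum_B\sum_{F:\,F\cap B=\varnothing}w_F(w^F_B-w_B)^2/w_B\le C\Theta(w)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Until the last step, $B$ and $F$ range over the whole support of $w$. Write $\Theta=\Theta(w)$ and $s=\sum_Bw_B\ge1$, and let
\[
\Sigma=\sum_Bw_B\one_B\one_B^{\mathsf T}=I+A.
\]
The matrix $A$ is nonnegative, with zero diagonal and row sums at most $k-1$. Also $\tr A^2=\Theta-1$. Each $\one_B$ lies in the range of $\Sigma$. Let $\Sigma^+$ be the pseudoinverse of $\Sigma$.

\step{A signed solution.}
Define
\[
K(B,F)=\one_B^{\mathsf T}\Sigma^+\one_F,\qquad
c_B=\frac1s\Bigl(\sum_Fw_FK(B,F)-1\Bigr),\qquad
z^F_B=w_B\bigl(1-K(B,F)+c_B\bigr).
\]
The kernel $K$ is that of the orthogonal projection of $L^2(w)$ onto the functions $B\mapsto\langle\one_B,\xi\rangle$. Applying this projection to the constant function gives $\sum_Bw_Bc_B^2\le1/s$, and hence $\sum_Bw_B|c_B|\le1$. Since $\sum_Bw_BK(B,F)\one_B=\one_F$, we have $\sum_Bw_Bc_B\one_B=0$. Therefore
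\begin{equation}\label{eq:signed}
\sum_Bz^F_B\one_B=\one_{U\setminus F},\qquad \sum_Fw_Fz^F_B=(s-1)w_B.
\end{equation}

\step{Error estimates.}
Write $z^F_B=w_B(1-|B\cap F|+R(B,F))$. On the range of $\Sigma$ we have $I-\Sigma^+=A-A^2\Sigma^+$, so
\[
R(B,F)=\one_B^{\mathsf T}(I-\Sigma^+)\one_F+c_B
=\one_B^{\mathsf T}A\one_F-\one_B^{\mathsf T}A^2\Sigma^+\one_F+c_B.
\]
The first expression gives
\begin{equation}\label{eq:Rsquare}
\sum_{B,F}w_Bw_FR(B,F)^2\le2\tr\bigl((\Sigma-\Sigma\Sigma^+)^2\bigr)+2\le2\tr A^2+2=2\Theta.
\end{equation}
In the second expression, $\one_B^{\mathsf T}A\one_F\ge0$. The matrix $A^2\Sigma^+$ is positive semidefinite, so its bilinear form at $(\one_B,\one_F)$ is bounded in absolute value by the average of its quadratic forms at $\one_B$ and $\one_F$. Using $\sum_Fw_F|B\cap F|=|B|\le k$, we obtain
\[
\sum_{B,F}w_Bw_F|B\cap F|\,|R(B,F)|\le\tr(\Sigma^2A)+k\tr(A^2\Sigma^+\Sigma)+k\le C\Theta.
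\]
Here $\tr(\Sigma^2A)=2\tr A^2+\tr A^3\le(k+1)\tr A^2$. Moreover,
\[
\sum_{B,F}w_Bw_F|B\cap F|(|B\cap F|-1)=\tr A^2.
\]
Call the entry $z^F_B$ \emph{forbidden} if it is negative or if $B$ meets $F$. A negative entry with $B\cap F=\varnothing$ has absolute value at most $w_BR(B,F)^2$. The last three displays therefore give
\[
E:=\sum_{\text{forbidden}}w_F|z^F_B|\le C\Theta.
\]

\step{Repair.}
Measure changes of the array $(z^F_B)$ in the norm $\sum_Fw_F\sum_B|\cdot|$. First set all forbidden entries to zero, a change of size $E$. Next, for each $B$ with $\sum_Fw_Fz^F_B>(s-1)w_B$, scale down its entries to restore equality. Then, for each $F$ and each vertex of weighted degree greater than one, decrease weights at that vertex until its degree is one. By \eqref{eq:signed}, these two changes have size at most $E$ and $kE$. Finally, increase singleton weights to obtain a fractional partition $w^F$ of $U\setminus F$. This proves (i).

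For (ii), let $B$ be a nonsingleton block disjoint from $F$, and let $z^F_B$ again denote the original entry. We have $0\le w^F_B\le\max\{z^F_B,0\}$. Put $u=w^F_B/w_B-1$. If $|u|\le2|R(B,F)|$, then $u^2\le4R(B,F)^2$. Otherwise $-1\le u<0$, and $u^2\le|u|\le2|w^F_B-z^F_B|/w_B$. Now sum and use \eqref{eq:Rsquare}.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:greedy}}

Write $\kappa=\kappa_k$, $a=a(\lambda d)$ and $T=\log(1/a)$. Since $1/a=1+\lambda da^{k-1}$, we have $T\le\log(2\lambda d)$. Define
\[
\theta_j(t)=(\kappa\ee^t)^{j-1}\quad(2\le j<k),\qquad\theta_k(t)=\ee^{(k-1)t}/d.
\]
As $1/d\le\kappa^{k-1}$, we have $\theta_{j+1}\le\kappa\ee^t\theta_j$ for $2\le j<k$.

\step{The process.}
We run a removal process on $[0,T]$ whose rates $w$ always form a fractional partition of $U_t$, supported on singletons and edges of $H$. Initially every edge has weight $1/d$, so $w[S]\le\theta_{|S|}(0)$ for $2\le|S|\le k$. When $F$ is deleted at time $t$, replace $w$ by $w^F$. Then \emph{prune} as follows. Inspect the sets $S$ with $2\le|S|\le k$ in a fixed order. If $w[S]>2\theta_{|S|}(t)$, scale down the edges through $S$ until equality holds, and increase singleton weights to compensate.

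Thus $w[S]\le2\theta_{|S|}(t)$ at all times. Each surviving vertex is deleted at rate exactly one, so $\E|U_t|=n\ee^{-t}$. By \eqref{eq:trivial},
\begin{equation}\label{eq:Theta}
\E\,\Theta(w(t))\le1+2k\kappa\ee^t\,\E|U_t|\le C\kappa n.
\end{equation}

\step{A drift estimate.}
Fix a $j$-set $S$ with $2\le j\le k$, and write $u=w[S]$, $u^F=w^F[S]$ and $\theta=\theta_j(t)$. Let $\phi$ be either $(u-\theta)_+^2/\theta$ or $u^2/\theta$, and let $\phi'$ be its derivative in $u$. In both cases $\phi'\ge0$, $\phi\le u\phi'$ and $\partial_t\phi=(j-1)(\phi-u\phi')$.

Let $\tau=\sum_{F\cap S\ne\varnothing}w_F\le j$. If $F$ meets $S$, then $u^F=0$. Lemma~\ref{lem:update}(i) therefore gives $\sum_{F\cap S=\varnothing}w_F(u^F-u)\le(\tau-1)u$. By Taylor's theorem, the drift of $\phi$, with pruning ignored, is at most
\begin{equation}\label{eq:drift}
(j-1)(\phi-u\phi')-\tau\phi+(\tau-1)u\phi'+Q_S
=-\phi+(j-\tau)(\phi-u\phi')+Q_S\le-\phi+Q_S,
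\end{equation}
where $Q_S=\theta^{-1}\sum_{F\cap S=\varnothing}w_F(u^F-u)^2$.

For $F$ disjoint from $S$, separate the edges through $S$ according to whether they meet $F$. Cauchy--Schwarz gives
\[
(u^F-u)^2\le2k\sum_{v\in F}w[S+v]^2+2u\sum_{e\supseteq S,\ e\cap F=\varnothing}\frac{(w^F_e-w_e)^2}{w_e}.
\]
The first term vanishes if $j=k$. For $j<k$ we have $\sum_{v\notin S}w[S+v]^2\le2k\theta_{j+1}u\le2k\kappa\ee^t\theta u$. Also $u\le2\theta$, and each edge contains fewer than $2^k$ sets $S$. Lemma~\ref{lem:update}(ii) and \eqref{eq:Theta} now give
\begin{equation}\label{eq:Q}
\E\sum_SQ_S\le C\,\E\bigl[\kappa\ee^t|U_t|+\Theta(w(t))\bigr]\le C\kappa n.
\end{equation}

\step{The loss of edge weight.}
The nonnegative potential $\sum_S(w[S]-\theta_{|S|})_+^2/\theta_{|S|}$ starts at zero. Pruning decreases it by at least twice the edge weight removed. By \eqref{eq:drift} and \eqref{eq:Q}, the expected total edge weight pruned is at most $C\kappa nT$.

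Set
\[
N_t=\sum_ew_e,\qquad\sigma_t=\sum_vw_{\{v\}}=|U_t|-kN_t,\qquad G_t=\sum_e\frac{w_e^2}{\theta_k(t)}.
\]
Apart from pruning, $\sigma_t$ has drift $-\sigma_t+k\sum_e\ell_e$. Since $\sigma_0=0\le\sigma_T$, it follows that
\begin{equation}\label{eq:sigma}
\int_0^T\E\sigma_t\dd t\le C\kappa nT.
\end{equation}
Pruning can only decrease $G_t$, and $G_0=n/k$. Thus \eqref{eq:drift} and \eqref{eq:Q} give $\E G_t\le n\ee^{-t}/k+C\kappa n$. Using $\log x\le x-1$, we obtain
\begin{equation}\label{eq:G}
\E\sum_ew_e\log\frac{w_e}{\theta_k(t)}\le\E G_t-\E N_t\le\E\sigma_t+C\kappa n.
\end{equation}

\step{Counting trajectories.}
Put $f_e(t)=\lambda\ee^{-t}/(1-a)=\ee^{k(T-t)}\theta_k(t)$ for edges, and $f_{\{v\}}(t)=\kappa$ for singletons. Give a trajectory the weight $\prod_Bf_B(t_B)$. Since $\int_0^Tf_e=\lambda$, the total weight of all trajectories is at most $Z_H(\lambda)(1+\kappa T)^n$. Apply Jensen's inequality to the ratio of this weight to the density \eqref{eq:density}. This gives
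\[
\log Z_H(\lambda)+\kappa nT\ge\int_0^T\E\sum_Bw_B\Bigl(1+\log\frac{f_B}{w_B}\Bigr)\dd t.
\]
The singletons contribute at least $-\E\sigma_t\log(1/\kappa)$ to the integrand. By \eqref{eq:G}, the edges contribute at least
\[
\frac{n\ee^{-t}-\E\sigma_t}k\bigl(1+k(T-t)\bigr)-\E\sigma_t-C\kappa n.
\]
The main term integrates to
\[
\frac nk\int_0^T\ee^{-t}\bigl(1+k(T-t)\bigr)\dd t=nT-\frac{k-1}kn(1-a)=n\Phi(\lambda d).
\]
By \eqref{eq:sigma}, the other terms total $O\bigl(\kappa nT(1+T+\log(1/\kappa))\bigr)$. This proves Proposition~\ref{prop:greedy}.\qed

\section{Random colourings}\label{sec:colour}

In this section, $V$ is any $n$-set and $M$ is any random partition of $V$ into blocks. For $b\ge1$ and $0<\kappa\le1$, call a weighting $x$ \emph{$(b,\kappa)$-spread} if
\[
x[S]\le b\kappa^{|S|-1}\qquad(2\le|S|\le m+1).
\]
The following inequality gives the upper bound in Theorem~\ref{thm:main}. Its term $\beta$ will be used for the second lower bound.

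\begin{proposition}\label{prop:entropy}
There is $L=L(k)$ with the following property. Let $x$ be $(b,\kappa)$-spread and positive on all possible blocks of $M$. Put $p_B=\Prob(B\in M)$ and
\[
r=\HH(M)+\E\sum_{B\in M}\log x_B+n-\sum_Bx_B,\qquad\beta=\sum_{B:\,p_B>Lx_B}p_B.
\]
Then $r+\beta\le Cb^2n\kappa\log(3/\kappa)$.
\end{proposition}

A \emph{random colouring} of $M$ is the vector $X\in\{0,1\}^V$ obtained by giving each block of $M$ an independent fair bit, which is shared by its vertices.

\subsection{Exposure of one colour class}

Let $\nu_B$ be the number of blocks of $M$ that meet $B$.

\begin{lemma}\label{lem:exposure}
Let $X$ be a random colouring of $M$, and let $w$ be a weighting that is positive on all possible blocks of $M$. Then
\[
\HH(M)+\E\sum_{B\in M}\log w_B+n\le n\log2-\HH(X)+\sum_Bw_B\,\E\,2^{|B|-\nu_B}.
\]
\end{lemma}

\begin{proof}
Give the blocks of $M$ independent exponential times $t_B$ of mean one. Let $M_1$ consist of those with $t_B\le T:=\log2$, and let $M_0=M\setminus M_1$. We may take $X$ to be the indicator of the union of $M_1$. The families $M_0$ and $M_1$ have the same law, and each determines $X$. Hence
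\begin{equation}\label{eq:halves}
\HH(M)+\E|M|\log2=\HH(M_0,M_1)\le2\HH(M_1)-\HH(X).
\end{equation}
Given $M_1$, its times are independent with density $2\ee^{-t}$ on $[0,T]$. Compare this marked family with the trajectory of the removal process with rates $w_B\ee^{(|B|-1)t}$. Given $M$, no block meeting $B$ has appeared by time $t$ with probability $\ee^{-\nu_Bt}$. Nonnegativity of relative entropy and \eqref{eq:density} therefore give
\[
\HH(M_1)+\E\sum_{B\in M_1}\bigl(\log w_B+|B|t_B-\log2\bigr)
\le\sum_Bw_B\,\E\int_0^T\ee^{(|B|-\nu_B-1)t}\dd t
\le\frac12\sum_Bw_B\,\E\,2^{|B|-\nu_B}.
\]
Each block of $M$ lies in $M_1$ with probability $1/2$. Moreover,
\[
\E\sum_{B\in M_1}|B|t_B=n\int_0^Tt\ee^{-t}\dd t=\frac n2(1-\log2).
\]
Doubling the inequality and using \eqref{eq:halves} proves the lemma.
\end{proof}

\subsection{Entropy of the colouring}

\begin{lemma}\label{lem:colour}
Let $X$ be a random colouring of $M$, let $p_B(X)=\Prob(B\in M\mid X)$, and let $x$ be $(b,\kappa)$-spread. There is $C_0=C_0(k)\ge1$ such that
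\[
n\log2-\HH(X)\le C_0\,\E\sum_{B:\,p_B(X)>x_B}p_B(X)+C_0b^2n\kappa\log\frac3\kappa.
\]
\end{lemma}

\begin{proof}
Independently of $(M,X)$, let $W_t\in\{0,1\}^V$ start at zero and flip each coordinate at rate one. Let $P_t$ be the law of $X\oplus W_t$. For a measure $P$ on the cube, write $P^v(z)=P(z\oplus\one_v)$. Put
\[
I(t)=\sum_v\mathsf D(P_t\|P_t^v).
\]
Differentiating gives $\frac{\mathrm d}{\mathrm dt}\HH(P_t)=I(t)$ for $t>0$. For any $Y$ with law $P$, the chain rule and convexity give
\[
n\log2-\HH(Y)\le\sum_v\bigl(\log2-\HH(Y_v\mid Y_{V\setminus\{v\}})\bigr)
=\sum_v\mathsf D\Bigl(P\Big\|\frac{P+P^v}2\Bigr)\le\sum_v\mathsf D(P\|P^v).
\]
Consequently,
\begin{equation}\label{eq:debruijn}
n\log2-\HH(X)\le I(1)+\int_0^1I(t)\dd t.
\end{equation}
For $0<t\le1$, all one-coordinate transition probabilities at times $t/2$ and $t$ are at least $t/4$. In particular, $\log(P_t/P_t^v)\le\log(4/t)$ everywhere.

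Fix $v$, let $B$ be the block of $M$ containing $v$, and let $\beta_v=\Prob(p_B(X)>x_B)$. We claim that, for $\kappa\le t\le1$,
\begin{equation}\label{eq:fisher}
\mathsf D(P_t\|P^v_t)\le C\frac{b\kappa}t+C\Bigl(\beta_v+\frac{b^2\kappa^2}{t^2}\Bigr)\log\frac4t.
\end{equation}
The sum $\sum_v\beta_v$ is at most $k$ times the expectation in the lemma. Thus the lemma follows from \eqref{eq:debruijn}, by using \eqref{eq:fisher} for $t\ge\kappa$ and the bound $\log(4/t)$ for $t<\kappa$.

\step{An intermediate measure.}
Write $P=P_t$ and $Y=X\oplus W_t$. The pairs $(X,B)$ and $(X\oplus\one_B,B)$ have the same law. Call $(X,B)$ \emph{good} if both $p_B(X)$ and $p_B(X\oplus\one_B)$ are at most $x_B$. This event is invariant under flipping $B$, and it fails with probability at most $2\beta_v$. Define
\[
Q(z)=\Prob(Y\oplus\one_{S_B}=z,\ (X,B)\text{ good}).
\]
Since $\one_B\oplus\one_{S_B}=\one_{S'_B}\oplus\one_v$, the symmetry gives
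\[
Q^v(z)=\Prob(Y\oplus\one_{S'_B}=z,\ (X,B)\text{ good}).
\]

Write $W_t$ as the sum of two independent copies of $W_{t/2}$. For $i=1,2$, let $R^{(i)}_S$ be the likelihood ratio for adding $\one_S$ to the $i$th copy, and put
\[
\Lambda_i=\sum_{F\ni v:\ (X,F)\text{ good}}p_F(X)R^{(i)}_{S_F}.
\]
Then $Q(Y)/P(Y)=\E[\Lambda_i\mid Y]$ for both values of $i$. Given $X$, the variables $\Lambda_1,\Lambda_2$ are independent. Their common conditional mean $g(X)\in[0,1]$ satisfies $\E[1-g(X)]\le2\beta_v$. By Lemma~\ref{lem:noise}, their conditional variance is at most $Cb\kappa/t$. Apply Jensen's inequality to $(\Lambda_1-1)^2$, and repeat the argument with $S'_F$ in place of $S_F$. We obtain
\begin{equation}\label{eq:chi}
\sum_z\frac{(Q-P)^2}P+\sum_z\frac{(Q-P^v)^2}{P^v}\le4\beta_v+\frac{Cb\kappa}t.
\end{equation}

We also need a lower-tail bound. Let $\Lambda=(\Lambda_1+\Lambda_2)/2$. The event $g(X)<3/4$ has probability at most $8\beta_v$. If $\Lambda<1/4$, then both $\Lambda_i$ are less than $1/2$. Chebyshev's inequality and conditional independence therefore give $\Prob(\Lambda<1/4)\le8\beta_v+C(b\kappa/t)^2$. If $\E[\Lambda\mid Y]<1/8$, then $\Prob(\Lambda<1/4\mid Y)\ge1/2$. Hence
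\begin{equation}\label{eq:lowertail}
P\{z:Q(z)<P(z)/8\}\le16\beta_v+C(b\kappa/t)^2.
\end{equation}

\step{Proof of \eqref{eq:fisher}.}
Write $\mathsf D(P\|P^v)=\sum_z\bigl(P\log(P/P^v)-P+P^v\bigr)$. Each summand is at most $(P-P^v)^2/P^v$. If $P^v\ge P/16$, this is at most $32(Q-P)^2/P+2(Q-P^v)^2/P^v$. If $P^v<P/16$ and $Q\ge P/8$, it is at most $256(Q-P^v)^2/P^v$. At every other point we have $Q<P/8$, and the summand is at most $P\log(4/t)$. Now \eqref{eq:fisher} follows from \eqref{eq:chi} and \eqref{eq:lowertail}.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:entropy}}

Let $X_1,X_2,\ldots$ be random colourings of $M$ that are independent given $M$, and let $\calF_j=(X_1,\ldots,X_j)$. Set $x^j_B=2^{j(|B|-1)}x_B$ if each of $X_1,\ldots,X_j$ is constant on $B$, and $x^j_B=0$ otherwise. For $j\ge0$, define
\[
p^j_B=\Prob(B\in M\mid\calF_j),\qquad
\beta_j=\E\sum_{B:\,p^j_B>Lx^j_B}p^j_B,\qquad
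D_j=n\log2-\HH(X_{j+1}\mid\calF_j).
\]
Thus $\beta_0=\beta$ and $0\le\beta_j\le n$.

Apply Lemma~\ref{lem:exposure} conditionally on $\calF_j$, with $w_B=p^j_B$ if $p^j_B>Lx^j_B$ and $w_B=x^j_B$ otherwise, and then average. On the left we use
\begin{align*}
\HH(M\mid\calF_j)&=\HH(M)+j\,\E|M|\log2-\HH(\calF_j)\ge\HH(M)-j(n-\E|M|)\log2,\\
\E\sum_{B\in M}\log w_B&\ge\E\sum_{B\in M}\log x_B+j(n-\E|M|)\log2+\beta_j\log L.
\end{align*}
On the right we use $\E[x^j_B\mid M]=2^{j(|B|-\nu_B)}x_B$. A block with $\nu_B<|B|$ contains one of the at most $kn$ pairs that lie inside blocks of $M$. Such blocks have total $x$-weight at most $kb\kappa n$, so
\[
\E\sum_Bw_B2^{|B|-\nu_B}\le\sum_Bx_B+2^{(j+1)k}kb\kappa n+2^k\beta_j.
\]
With $\ell=\log L-2^k$, we conclude that
\[
r+\ell\beta_j\le D_j+2^{(j+1)k}kb\kappa n.
\]

Next apply Lemma~\ref{lem:colour} conditionally on $\calF_j$, with the weighting $L2^{(j+1)k}x\ge Lx^{j+1}$. This gives
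\[
D_j\le C_0\beta_{j+1}+C_0\bigl(Lb2^{(j+1)k}\bigr)^2n\kappa\log(3/\kappa).
\]
Choose $L$ so that $\ell=2\cdot4^kC_0$. For some $E\le Cb^2n\kappa\log(3/\kappa)$ independent of $j$, we then have
\[
r+\ell\beta_j-C_0\beta_{j+1}\le4^{jk}E\qquad(j\ge0).
\]
Multiply by $(C_0/\ell)^j$ and sum over $j$. The terms involving $\beta_j$ telescope, leaving
\[
\frac r{1-C_0/\ell}+\ell\beta\le2E.
\]
Since $\ell-C_0\ge1$, this implies $r+\beta\le2E$.\qed

\section{Refined partition function estimates}\label{sec:refined}

Throughout this section, $\lambda d\ge1$, $a=a(\lambda d)$, $\kappa=\kappa_{m+1}$ and $\delta=\delta_2$.

\subsection{Upper bound}

Give each edge the weight $x_e=\lambda a^k=(1-a)/d$, and give each singleton the weight $a$. This weighting is $(1,\kappa)$-spread. Complete a Gibbs matching to a partition $M$ by adding its uncovered vertices as singletons. A matching with $i$ edges then has product weight $\lambda^ia^n$. By the equality case of \eqref{eq:gibbs}, the quantity $r$ in Proposition~\ref{prop:entropy} is
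\[
r=\log Z_H(\lambda)+n\log a+n-na-\frac nk(1-a)=\log Z_H(\lambda)-n\Phi(\lambda d).
\]
The proposition now gives the upper bound in Theorem~\ref{thm:main}.

\subsection{Matchings at small activity}

Put $q=4k^2$ and $y=(1-a)/q$. Since $1-a\ge a^k$, we have $2^{-k}/q\le y\le1/q$. Define $\lambda_0$ by $\lambda_0d(1-y)^k=y$. Then $a(\lambda_0d)=1-y$ and $\lambda_0d\le1/(2k^2)$. Let $J$ be a Gibbs matching at activity $\lambda_0$, and let $X$ be the indicator vector of $V(J)$.

\begin{lemma}\label{lem:small}
Every set $S$ of at most $2k$ vertices is disjoint from $V(J)$ with probability $(1-y)^{|S|}+O(\delta)$. Moreover,
\begin{equation}\label{eq:smallentropy}
\HH(J)+\E|J|\log\frac{y^{1-k}}d=nh(y)-\frac{k-1}kny+O(\delta n).
\end{equation}
\end{lemma}

\begin{proof}
We use the standard vacancy recursion. Take any activity $z/d$ with $0<z\le\lambda_0d$. For $v\notin S$, let $p(S,v)$ be the probability that $v$ is uncovered in $H-S$. Writing $e=\{v,u_1,\ldots,u_{k-1}\}$, we have
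\[
\frac1{p(S,v)}=1+\frac zd\sum_{e\ni v,\ e\cap S=\varnothing}\ \prod_{i=1}^{k-1}p\bigl(S\cup\{v,u_1,\ldots,u_{i-1}\},u_i\bigr).
\]
Compare this with $1/a(z)=1+za(z)^{k-1}$, and let $E=\max_{S,v}|p(S,v)-a(z)|/(|S|+1)$. At most $|S|\delta d$ edges through $v$ meet $S$, so
\[
|p(S,v)-a(z)|\le\Bigl|\frac1{p(S,v)}-\frac1{a(z)}\Bigr|\le z\bigl(|S|\delta+(k-1)(|S|+k)E\bigr).
\]
Thus $E\le z(\delta+k^2E)$, which gives $E\le2z\delta$. Multiplying conditional probabilities proves the first assertion.

We also obtain
\[
z\frac{\mathrm d}{\mathrm dz}\log Z_H(z/d)=\frac1k\sum_v\bigl(1-p(\varnothing,v)\bigr)=nz\Phi'(z)+O(z\delta n).
\]
Hence $\log Z_H(\lambda_0)=n\Phi(\lambda_0d)+O(\delta n)$. The left side of \eqref{eq:smallentropy} equals $\log Z_H(\lambda_0)+k\,\E|J|\log\frac{1-y}y$, and $k\,\E|J|=ny+O(\delta n)$. This proves \eqref{eq:smallentropy}.
\end{proof}

Let $p_e(X)=\Prob(e\in J\mid X)$, and call $e$ \emph{heavy} if $p_e(X)>Ly^{1-k}/d$. Let $\beta$ be the expected number of heavy edges in $J$. Conditionally on $X$, apply Proposition~\ref{prop:entropy} to the partition $J$ of $V(J)$, with weight $y^{1-k}/d$ on each edge inside $V(J)$. This weighting is $(y^{1-k},\kappa)$-spread. By Lemma~\ref{lem:small} and inclusion--exclusion, $\Prob(e\subseteq V(J))=y^k+O(\delta)$. So the expected total weight is $ny/k+O(\delta n)$. By \eqref{eq:smallentropy}, the average of $r$ is $nh(y)-\HH(X)+O(\delta n)$. Therefore
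\begin{equation}\label{eq:deficiency}
nh(y)-\HH(X)+\beta\le Cn\kappa\log(3/\kappa).
\end{equation}
Subadditivity gives $\HH(X)\le nh(y)+C\delta n$, and hence
\begin{equation}\label{eq:heavy}
\beta\le Cn\kappa\log(3/\kappa).
\end{equation}

\begin{lemma}[Coupling]\label{lem:coupling}
Let $U$ contain each vertex independently with probability $y$. Then $J$ and $U$ can be coupled so that
\[
\E|V(J)\triangle U|\le Cn\bigl(\sqrt\delta+\kappa\log(3/\kappa)\bigr).
\]
\end{lemma}

\begin{proof}
By Kantorovich duality, it suffices to prove this bound for $\E f(X)-\E f(\one_U)$, where $f$ is any $1$-Lipschitz function on the Hamming cube. Let $\mathcal T_t$ be the semigroup that resamples each coordinate from $\operatorname{Bernoulli}(y)$ at rate one. Let $\partial_vf$ be the value of $f$ with coordinate $v$ set to one, minus its value with that coordinate set to zero. The generator at $X$ is $\sum_v(y-X_v)\partial_v$, and $\partial_v\mathcal T_t=\ee^{-t}\mathcal T_t\partial_v$. Hence
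\begin{equation}\label{eq:stein}
\E f(X)-\E f(\one_U)=\sum_v\int_0^\infty\ee^{-t}\,\E\bigl[(X_v-y)\,\mathcal T_t\partial_vf(X)\bigr]\dd t.
\end{equation}

Fix $v$ and $t>0$, and put $g=\mathcal T_t\partial_vf$. Then $|g|\le1$, and $g$ does not depend on coordinate $v$. The one-coordinate transition probabilities of $\mathcal T_t$ are at least $y(1-\ee^{-t})$. Suppose that the edges through $v$ have nonnegative weights $w_e=O(1/d)$ determined by $X$. Since $|\partial_vf|\le1$, Lemma~\ref{lem:noise} and Cauchy--Schwarz give
\begin{equation}\label{eq:hide}
\Bigl|\sum_{e\ni v}w_e\bigl(g(X\oplus\one_{S_e})-g(X)\bigr)\Bigr|\le C\omega(t),\qquad
\omega(t):=\sum_{j=1}^m\frac{\sqrt{\delta_{j+1}}}{\min\{t,1\}^{j/2}}.
\end{equation}
The same bound holds with $S'_e$ in place of $S_e$.

Deleting $e$ is a bijection from the matchings that contain $e$ to the matchings that leave all of $e$ uncovered. Therefore
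\[
\E\sum_{e\ni v}p_e(X)\,g(X\oplus\one_{S_e})=\lambda_0\,\E\sum_{e\ni v,\ e\cap V(J)=\varnothing}g(X\oplus\one_{S'_e}).
\]
Apply \eqref{eq:hide} to the right side, and to the edges on the left that are not heavy. Let $\beta_v$ be the probability that a heavy edge of $J$ covers $v$, and let $F_v=\lambda_0|\{e\ni v:e\cap V(J)=\varnothing\}|$. As $\sum_{e\ni v}p_e(X)=X_v$, we obtain
\[
\bigl|\E[(X_v-F_v)g(X)]\bigr|\le2\beta_v+C\omega(t).
\]

All but $O(\delta d^2)$ ordered pairs of edges through $v$ meet only in $v$. Lemma~\ref{lem:small} thus gives
\[
\E F_v^2=\frac{y^2}{1-y}+O(\delta),\qquad\E[F_v(1-X_v)]=\E F_v=y+O(\delta).
\]
It follows that $\E\bigl(F_v-\frac y{1-y}(1-X_v)\bigr)^2=O(\delta)$. Since $X_v-\frac y{1-y}(1-X_v)=\frac{X_v-y}{1-y}$ and $\omega(t)\ge\sqrt\delta$, we conclude that
\[
\bigl|\E[(X_v-y)g(X)]\bigr|\le2\beta_v+C\omega(t).
\]
Use this bound in \eqref{eq:stein} for $t\ge\kappa$, and use the bound one for $t<\kappa$. We have $\omega(t)\le\sqrt{\delta/t}+m\kappa/t$ for $\kappa\le t\le1$, and $\omega(t)\le m\sqrt\delta$ for $t\ge1$. Finally $\sum_v\beta_v=k\beta$, so \eqref{eq:heavy} completes the estimate.
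\end{proof}

\subsection{Lower bound}

\begin{proposition}\label{prop:glue}
With $\zeta=\max\{\kappa,\sqrt\delta\}$, we have $\log Z_H(\lambda)\ge n\Phi(\lambda d)-Cn\zeta\log^2(3\lambda d/\zeta)$.
\end{proposition}

\begin{proof}
Write $E=n\zeta\log^2(3\lambda d/\zeta)$. Choose independent vertex labels $\chi_v$, equal to $0$ with probability $a$ and to each $i\in[q]$ with probability $y$. Let $U_i=\chi^{-1}(i)$. Given $\chi$, sample $J_1,\ldots,J_q$ independently, drawing $J_i$ from its conditional law given $U_i$ in the coupling of Lemma~\ref{lem:coupling}. Put $\mathbf J=(J_1,\ldots,J_q)$ and $|\mathbf J|=\sum_i|J_i|$. Then
\[
\HH(\mathbf J,\chi)=\HH(\chi)+\sum_i\HH(J_i\mid U_i)\ge-na\log a-n(1-a)\log y+q\bigl(\HH(J)-nh(y)\bigr).
\]
Substitute \eqref{eq:smallentropy}, and use $k\,\E|J|=ny+O(\delta n)$ and $\lambda d/(qy)=a^{-k}$. This gives
\begin{equation}\label{eq:gluelower}
\begin{aligned}
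\HH(\mathbf J,\chi)+\E|\mathbf J|\log\frac\lambda q
&\ge n\Bigl(-a\log a-\frac{k-1}k(1-a)+\frac{1-a}k\log\frac{\lambda d}{qy}\Bigr)-CE\\
&=n\Phi(\lambda d)-CE.
\end{aligned}
\end{equation}

Let $W=\bigcup_i(U_i\triangle V(J_i))$, so that $\E|W|\le Cn\zeta\log(3/\zeta)$. The labelling $\chi$ is determined by $\mathbf J$, the set $W$ and the labels on $W$. Apply \eqref{eq:gibbs} to this labelled set, with weight $(\zeta/(q+1))^{|W|}$. We obtain
\begin{equation}\label{eq:labels}
\HH(\chi\mid\mathbf J)\le\zeta n+\E|W|\log\frac{q+1}\zeta\le CE.
\end{equation}

Regard $\mathbf J$ as a subset of $E(H)\times[q]$. An edge of $J_i$ that avoids $W$ lies inside $U_i$. Hence the members of $\mathbf J$ that avoid $W$ form a $q$-coloured matching $M'$. The set $R$ of remaining members has size at most $q|W|$. Give the pair $(M',R)$ the weight $(\lambda/q)^{|M'|}(\zeta/(qd))^{|R|}$. The total weight of all possible pairs is at most
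\[
Z_H(\lambda)\bigl(1+\zeta/(qd)\bigr)^{qnd/k}\le Z_H(\lambda)\ee^{\zeta n}.
\]
The pair determines $\mathbf J$, so \eqref{eq:gibbs} gives
\[
\HH(\mathbf J)+\E|\mathbf J|\log\frac\lambda q\le\log Z_H(\lambda)+\zeta n+\E|R|\log\frac{\lambda d}\zeta\le\log Z_H(\lambda)+CE.
\]
Combine this with \eqref{eq:gluelower} and \eqref{eq:labels}.
\end{proof}

Since $\rho=\min\{\kappa_k,\zeta\}$, Propositions~\ref{prop:greedy} and~\ref{prop:glue} give the lower bound in Theorem~\ref{thm:main}. The proof of that theorem is now complete.

\section{Matching statistics}

The passage from counts to statistics is by change of activity, as in~\cite[Section~7]{Lee}.

\begin{proof}[Proof of Theorem~\ref{thm:stats}]
Consider any sequence of hypergraphs satisfying \eqref{eq:criterion}, and any sequence of activities in a compact subset of $(0,\infty)$. By \eqref{eq:trivial}, both errors in Theorem~\ref{thm:main} are $O(\rho\log^2d)=o(d^{-1/k})$. Thus \eqref{eq:expansion} gives \eqref{eq:formula}. Also $\mu\to\infty$, because $1/n\le\rho=o(d^{-1/k})$.

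Put $Y=|\calU_\lambda(H)|=n-k|M|$. For each fixed real $s$, formula \eqref{eq:formula} gives
\[
\log\E\ee^{sY}=ns+\log Z_H(\lambda\ee^{-ks})-\log Z_H(\lambda)=(\ee^s-1+o(1))\mu.
\]
The G\"artner--Ellis theorem~\cite[Theorem~2.3.6]{DZ} says that if $\mu^{-1}\log\E\ee^{sY}$ converges to a finite differentiable function on $\mathbb R$, then $Y/\mu$ satisfies a large deviation principle with speed $\mu$. The rate is the Legendre transform of the limit, which here is $x\log x-x+1$. This rate is continuous on $(0,\infty)$ and strictly monotone on each side of its zero at $x=1$. We obtain (b), and also $Y/\mu\to1$ in probability.

Finally, $\E\ee^{Y/\mu}\le(\E\ee^Y)^{1/\mu}=O(1)$. Hence $(Y/\mu)^2$ is uniformly integrable, and (a) follows.
\end{proof}

\section{Proofs of the applications}

In this section, implicit constants may depend on all the fixed parameters. By Theorems~\ref{thm:main} and~\ref{thm:stats} and by \eqref{eq:expansion}, it suffices in each case to show that the relevant hypergraph has $\kappa_k=O(d^{-1/(k-1)})$.

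\begin{proof}[Proof of Corollary~\ref{cor:steiner}]
We have $d=\Theta(n^{t-1})$. For $2\le j\le t$, we have $\Delta_j=O(n^{t-j})$, so $\delta_j^{1/(j-1)}=O(1/n)$. For $t<j\le k$, we have $\Delta_j=1$, so $\delta_j^{1/(j-1)}\le d^{-1/(k-1)}$. Both bounds are $O(d^{-1/(k-1)})$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:designs}]
Take the $t$-sets or $t$-spaces as vertices. For each set or space of size or dimension $t+s$, take the vertices it contains as an edge. The resulting hypergraph is simple, $K$-uniform and $D$-regular on $N$ vertices, with $K\ge3$. Its matchings are the partial designs.

Put $u=n$ for sets and $u=q^n$ for subspaces, so that $D=\Theta(u^s)$. Let $g(i)$ be $\binom{t+i}t-1$ or $\qbinom{t+i}t-1$, respectively. The increments $g(i)-g(i-1)$ are $\binom{t+i-1}{t-1}$ and $q^i\qbinom{t+i-1}{t-1}$, which are nondecreasing in $i$. Since $g(0)=0$, it follows that $g(i)/i\le g(s)/s=(K-1)/s$ for $1\le i\le s$.

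Suppose that $j\ge2$ vertices of an edge have a union of size $t+i$, or a span of dimension $t+i$. Then $j-1\le g(i)$, and their codegree is $O(Du^{-i})$. Since $i/(j-1)\ge s/(K-1)$, we obtain $\kappa_K=O(u^{-s/(K-1)})=O(D^{-1/(K-1)})$.
\end{proof}

\section{Concluding remarks}\label{sec:concluding}

\heading{The pair-codegree range.}
Let $\gamma_k$ be the supremum of the exponents $\gamma$ for which $\Delta_2\le d^\gamma$ implies \eqref{eq:formula}. Theorem~\ref{thm:pair} and Proposition~\ref{prop:sharp} give
\[
\frac{\lceil k/2\rceil}k\le\gamma_k\le1-\frac1k.
\]
Thus $\gamma_3=2/3$. Our arguments do not determine $\gamma_k$ for $k\ge4$. They also leave a factor of $\log d$ between \eqref{eq:criterion} and Proposition~\ref{prop:sharp}, which arises only in the lower bound.

\heading{Locally correctable codes.}
There is a reason to expect difficulty in improving Proposition~\ref{prop:entropy} substantially. Let $c$ be the dimension of the binary code whose parity checks are the edges of $H$. The vector $X$ in \eqref{eq:deficiency} lies in the span of the edges over $\mathbb F_2$, so it is determined by a fixed set of $n-c$ coordinates. Hence $\HH(X)\le(n-c)h(y)+O(\delta_2n)$, and
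\[
c=O\bigl(n\kappa_{m+1}\log(3/\kappa_{m+1})\bigr).
\]
If $H$ is linear and $d=\Theta(n)$, the code is locally correctable with $k-1$ queries. For such codes we recover the bound $O(n^{1-1/m}\log n)$ of Kerenidis and de Wolf~\cite{KdW}. An error term $O(n\delta_2^{\varepsilon})$ in \eqref{eq:deficiency}, with $\varepsilon>0$ independent of $k$, would give $c=O(n^{1-\varepsilon})$ for every fixed number of queries. We know of no such bound.

\heading{Perfect matchings.}
Proposition~\ref{prop:entropy}, applied with $x_e=1/d$, bounds the number of perfect matchings of $H$ by
\[
\Bigl(\frac d{\ee^{k-1}}\Bigr)^{n/k}\exp\Bigl(O\bigl(n\delta_2^{1/m}\log(3/\delta_2)\bigr)\Bigr).
\]
This improves the exponent $1/(k-1)$ in~\cite[Theorem~4.1]{TZ} to $1/\lfloor k/2\rfloor$, up to the logarithm. For $k=3$, the construction in Appendix~\ref{sec:sharp} shows that the error term has the correct order.

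\appendix

\section{A counterexample at the boundary}\label{sec:sharp}

The construction is a partite variant of the one in~\cite[Appendix~A]{Lee}.

\begin{proof}[Proof of Proposition~\ref{prop:sharp}]
Let $u$ be a large integer, and put $s=\lceil12^ku/\log^ku\rceil$. Take disjoint $u$-sets $A_{i,j}$ for $i\in[s]$ and $j\in[k-1]$, and a further set $A_0$ of size $su$. An edge consists of one vertex of $A_0$ and, for a single index $i$, one vertex from each of $A_{i,1},\ldots,A_{i,k-1}$. This hypergraph is simple and regular, with $n=ksu$ and $d=su^{k-1}$. We have $\delta_2=1/u$ and $\delta_j\le u^{1-j}$ for every $j$. Hence
\[
\rho=\kappa_k=\delta_2=1/u=\Theta(d^{-1/k}/\log d).
\]

To form a perfect matching, partition each $\bigcup_jA_{i,j}$ into transversals, and then assign the vertices of $A_0$ to the $su$ transversals. There are $(u!)^{(k-2)s}(su)!$ ways to do so. The inequalities $u!\ge\sqrt u\,(u/\ee)^u$ and $(su)!\ge(su/\ee)^{su}$ show that the logarithm of this number is at least
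\[
\frac nk(\log d-k+1)+\frac{k-2}2s\log u\ge\frac nk(\log d-k+1)+\frac{n\log u}{6u}.
\]
The choice of $s$ gives $d^{-1/k}\le(\log u)/(12u)$, and the proposition follows.
\end{proof}

\end{document}
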